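\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,times,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
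\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Prime number races with many linear relations among the zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knapowski and Tur\'an asked whether $\pi(x;q,a)-\pi(x;q,b)$ always changes sign infinitely often. Under the generalized Riemann hypothesis, Martin and Ng proved that it does if enough zeros of Dirichlet $L$-functions take part in no linear relation at all. We replace this hypothesis by a count. If the relevant ordinates up to height $T$ have at least $\exp(T/(\log T)^{1-\delta})$ distinct subset sums, then the normalized difference is unbounded in both directions, on sets of positive lower logarithmic density. This condition even allows every ordinate to be rational. We show that the exponent $1$ is optimal by constructing hypothetical zeros on the critical line that give one contestant a permanent lead, which solves a problem raised by Martin and Ng. Finally, we prove that every race modulo $q$, with any number of contestants, is strongly inclusive if there are arbitrarily large heights across which the ordinates are relatively independent.
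\end{abstract}

\maketitle

\section{Introduction}

Let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\pmod q$. A prime number race compares these functions for distinct reduced residues $a_1,\dots,a_r$ modulo $q$. We use the normalized error terms
\[
E(x;q,a)=\frac{\log x}{\sqrt x}\big(\phi(q)\pi(x;q,a)-\pi(x)\big),\qquad
E(x)=\big(E(x;q,a_1),\dots,E(x;q,a_r)\big),
\]
and the following terminology of Martin and Ng \cite{MN}.

\begin{definition}
Let $\cV=\R^r$ if $r<\phi(q)$, and let $\cV$ be the hyperplane $x_1+\dots+x_r=0$ if $r=\phi(q)$. The race among $a_1,\dots,a_r$ is:
\begin{enumerate}
\item[(a)] \emph{exhaustive} if each strict ordering of the $\pi(x;q,a_j)$ occurs for arbitrarily large $x$;
\item[(b)] \emph{weakly inclusive} if each ordering occurs on a set that has a logarithmic density;
\item[(c)] \emph{inclusive} if all these densities exist and are positive;
\item[(d)] \emph{strongly inclusive} if $\{x\colon E(x)\in\cB\}$ has a positive logarithmic density for every open ball $\cB$ that meets $\cV$.
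\end{enumerate}
\end{definition}

Whether all two-way races are exhaustive is the first problem of Knapowski and Tur\'an \cite{KT}. The same question for $r=\phi(q)$ is the Shanks--R\'enyi problem. Littlewood settled the moduli $3$ and $4$. In the absence of real zeros, Knapowski and Tur\'an treated races against the class $1$, and K\'atai treated races between two squares or two nonsquares. Sneed verified all two-way races with $q\le100$. (See \cite[Section~1]{MN} for references.) The general race between a square and a nonsquare is open even under the generalized Riemann hypothesis (GRH).

Rubinstein and Sarnak \cite{RS} showed that all races are strongly inclusive under GRH and the conjecture LI, which asserts that the nonnegative ordinates of the zeros are linearly independent over $\Q$. A proof of GRH was announced in November 2026 (see \cite{AC}). We have not verified it, and we keep GRH as a stated hypothesis. Our subject is the other hypothesis: how much of LI does a race need?

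\begin{notation}
For real $\gamma$, let $m_\chi(\gamma)$ be the order of vanishing of $L(s,\chi)$ at $\frac12+i\gamma$. Put
\[
m(\gamma)=\sum_{\chi\ne\chi_0}m_\chi(\gamma),\qquad \Gamma(q)=\{\gamma>0\colon m(\gamma)>0\},
\]
where $\chi$ runs over characters modulo $q$. As in \cite{MN}, an ordinate $\gamma\in\Gamma(q)$ is \emph{self-sufficient} if $m(\gamma)=1$ and $\gamma$ lies outside the $\Q$-span of $\Gamma(q)\setminus\{\gamma\}$.
\end{notation}

Martin and Ng proved that a race is inclusive if suitable characters have self-sufficient ordinates with $\sum1/\gamma$ large, and strongly inclusive if these sums diverge. Devin \cite{De1,De2} weakened the hypotheses needed for the densities to exist. Self-sufficiency is required only of a thin set of ordinates, but each of them must be free of relations with all the others. Our first result forbids no particular relation.

\begin{definition}
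For distinct reduced residues $a$ and $b$ modulo $q$, put
\[
\kappa(\gamma)=\sum_{\chi\ne\chi_0}\big(\overline\chi(a)-\overline\chi(b)\big)m_\chi(\gamma),
\qquad \Gamma(q;a,b)=\{\gamma>0\colon\kappa(\gamma)\ne0\}.
\]
These are the ordinates that appear in the explicit formula for the race between $a$ and $b$. Let $\Sigma(T)$ be the number of distinct real numbers that are sums of subsets of $\Gamma(q;a,b)\cap(0,T]$.
\end{definition}

\begin{theorem}\label{twoway}
Assume GRH. Suppose that, for some $\delta>0$ and all sufficiently large $T$,
\begin{equation}\label{hyp}
\Sigma(T)\ge\exp\big(T/(\log T)^{1-\delta}\big).
\end{equation}
Then for every $V>0$ and either choice of sign, the set of $x$ satisfying
\[
\pm\big(\pi(x;q,a)-\pi(x;q,b)\big)>V\frac{\sqrt x}{\log x}
\]
has positive lower logarithmic density. In particular, the race between $a$ and $b$ is exhaustive.
\end{theorem}

Under LI we would have $\log\Sigma(T)\asymp T\log T$. For \eqref{hyp} it is enough that a proportion $(\log T)^{-2+2\delta}$ of that many ordinates be linearly independent among themselves, whatever their relations with the rest. But \eqref{hyp} can also hold with no linear independence at all, since fractions with distinct prime denominators have distinct subset sums. This distinction matters because proving that even one ordinate is irrational is an open problem \cite[\#1]{HKMN}. The theorem also permits multiple zeros and zeros at $s=\frac12$. If in addition $\Gamma(q;a,b)$ contains three self-sufficient ordinates, then the densities exist by \cite[Theorem~1.5(a)]{MN}, and so the race is inclusive.

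\begin{remark}
Oscillation theorems that exclude only relations with small coefficients go back to Ingham's method \cite{In}; see Diamond \cite{Di}. They use a set of ordinates with no small relation, and they require that \emph{no other ordinate} be a small integer combination of that set. It is remarked without proof in \cite[Remark~1.6]{MN} that a linearly independent set with large reciprocal sum should already suffice. As far as we can see, the classical argument does need the second condition. Indeed, any square-summable sequence occurs as the coefficients, on an independent set of frequencies, of a bounded almost periodic function \cite[Section~5.7]{Ru}. The main step of this paper, Proposition~\ref{select}, is to arrange that second condition rather than assume it.
\end{remark}

Ford and Konyagin \cite{FK} found hypothetical zeros off the critical line that prevent a race from being exhaustive. Martin and Ng \cite[Section~1]{MN} raised the problem of finding a configuration satisfying GRH that prevents a race from being inclusive. Our next theorem provides one.

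\begin{theorem}\label{barrier}
Let $q\ge5$ be prime and let $\eta>0$. Let $D(T)\ge0$ be nondecreasing, with $\int_1^\infty D(T)T^{-2}\,dT<\infty$. There are pairwise disjoint sets $\cZ(\chi)\subset(0,\infty)$, indexed by the nonprincipal characters modulo $q$, with the following properties.
\begin{enumerate}
\item[(a)] For $T\ge1$, we have $\#(\cZ(\chi)\cap(0,T])=\frac T{2\pi}\log\frac{qT}{2\pi e}+O_{q,\eta,D}(1)$.
\item[(b)] For large $T$, at least $D(T)$ elements of each $\cZ(\chi)\cap(0,T]$ are self-sufficient in $\bigcup_\chi\cZ(\chi)$.
\item[(c)] For all reduced residues $a,b\not\equiv1\pmod q$ and all real $y$,
\[
\bigg|\sum_{\chi\ne\chi_0}\big(\overline\chi(a)-\overline\chi(b)\big)\sum_{\gamma\in\cZ(\chi)}\frac{e^{i\gamma y}}{\frac12+i\gamma}\bigg|\le\eta,
\]
where the terms of the double sum are taken in order of increasing $\gamma$.
\end{enumerate}
\end{theorem}

Take $\eta<1$. If the $\cZ(\chi)$ were the positive ordinates, with all zeros simple and none real, then the explicit formula \eqref{explicit} would give $\pi(x;q,b)>\pi(x;q,4)$ for every nonsquare $b$ and all large $x$. As in \cite{FK}, we do not claim that the configuration comes from an Euler product. The choice $D(T)=2T/(\log T)^{1+\delta}$, for large $T$, shows that in this sense the exponent $1-\delta$ in \eqref{hyp} cannot be replaced by $1+\delta$. The theorem also shows that the divergence condition of Martin and Ng is best possible.

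We turn to races with more contestants. Here we find that a very small amount of independence suffices if it is in the right place.

\begin{definition}
A real number $T\ge1$ is a \emph{cut} modulo $q$ if the $\Q$-spans of $\Gamma(q)\cap(0,T]$ and $\Gamma(q)\cap(T,\infty)$ meet only in $0$.
\end{definition}

\begin{theorem}\label{cuts}
Assume GRH, and let $q\ge3$. There are constants $T_0(q)$ and $W(q)$ with the following properties.
\begin{enumerate}
\item[(a)] If there is a cut $T\ge T_0(q)$, then every race modulo $q$ is weakly inclusive.
\item[(b)] If there are $W(q)$ cuts, each at least twice the preceding one, then every race modulo $q$ is inclusive.
\item[(c)] If there are arbitrarily large cuts, then every race modulo $q$ is strongly inclusive.
\end{enumerate}
\end{theorem}

Part~(a) is essentially an argument of Devin \cite{De1,De2}; the new assertions are (b) and (c). They include the full $\phi(q)$-way race. Between consecutive cuts the ordinates may satisfy any relations, and different $L$-functions may share zeros. The hypothesis of (b) is compatible with $\Gamma(q)$ spanning a finite-dimensional space over $\Q$.

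Theorem~\ref{twoway} is a special case of the following statement, applied with $\delta/2$ in place of $\delta$.

\begin{theorem}\label{general}
Assume GRH. The conclusion of Theorem~\ref{twoway} holds if, for some $\delta>0$, there are arbitrarily large $T$ with
\begin{equation}\label{genhyp}
\int_1^T\frac{\log\Sigma(t)}{t^2}\,dt\ge(\log T)^\delta.
\end{equation}
\end{theorem}

We cannot prove \eqref{genhyp} or the existence of large cuts for the actual zeros. Thus the problems of Knapowski--Tur\'an and Shanks--R\'enyi remain open under GRH alone.

\section{Notation, conventions, and structure of the proofs}

The modulus $q\ge3$ is fixed, and GRH is assumed everywhere except in Section~\ref{barriersec}. Implied constants may depend on $q$ and on fixed parameters such as $\delta,\ep,k,\ell$. We write $\T$ for the unit circle. We use without comment the estimate $\sum_{0<\gamma\le T}m(\gamma)\ll T\log 2T$ for $T\ge1$ \cite[Corollary~14.7]{MV}.

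For a finite set $\cA\subset\R$ and a vector $\bn\in\Z^{\cA}$, put $\lambda(\bn)=\sum_{\gamma\in\cA}n_\gamma\gamma$. We call $\cA$ \emph{$k$-dissociated} if $\lambda(\bn)\ne0$ whenever $\bn\ne\mathbf0$ and all $|n_\gamma|\le k$. For $k=1$ we say \emph{dissociated}. A \emph{signed sum} of elements of a set is a sum of distinct elements with coefficients $\pm1$.

\subsection{Outline of the proofs}
Up to translation, the limiting distribution of a two-way race is the distribution of a function $f$ on a compact group. Its Fourier coefficient at an ordinate $\gamma$ has size roughly $1/\gamma$. To show that $f$ is unbounded above, we integrate it against a Riesz product with a small parameter $\alpha=(\log T)^{-\ep}$. The linear terms contribute about $\alpha\sum1/\gamma$. The higher terms also contribute whenever a signed sum of the chosen frequencies is another ordinate.

Since all the relevant coefficients total only $O(\log^2T)$, signed sums with more than $3/\ep$ terms are harmless. We avoid the short sums by a greedy selection, in which the offending ordinates are themselves candidates. Each frequency that the selection fails to capture generates a large tree of other ordinates. There are too few zeros for this to happen often.

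Theorem~\ref{cuts} uses the primes. The explicit formula jumps at each prime $p$, and every dyadic range of zeros contributes a fixed share of that jump. Cuts make these shares independent, so that they can be added to one another.

\subsection{Organization of this paper}
Section~\ref{formulasec} sets up the limiting distribution. Sections~\ref{dissec} and~\ref{selectsec} contain the two combinatorial steps, and Section~\ref{unbddsec} deduces Theorem~\ref{general}. Theorems~\ref{cuts} and~\ref{barrier} are proved in Sections~\ref{cutsec} and~\ref{barriersec}. The appendix bounds the number of zeros of high multiplicity.

\section{Explicit formulae and the limiting distribution}\label{formulasec}

Let $c(q,a)$ be one less than the number of square roots of $a$ modulo $q$. By \cite[Lemma~2.1]{RS} and the explicit formula for $\psi(x,\chi)$,
\begin{equation}\label{explicit}
E(x;q,a)=-c(q,a)-\sum_{\chi\ne\chi_0}\overline\chi(a)\sum_{\gamma\in\R}\frac{m_\chi(\gamma)x^{i\gamma}}{\frac12+i\gamma}+O\Big(\frac1{\log x}\Big).
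\end{equation}
Define
\[
\bc_\gamma=\sum_{\chi\ne\chi_0}m_\chi(\gamma)\big(\overline\chi(a_1),\dots,\overline\chi(a_r)\big),\qquad
\bb=-\big(c(q,a_1),\dots,c(q,a_r)\big)-2\bc_0.
\]
Then $\bc_{-\gamma}=\overline{\bc_\gamma}$, and the vectors $\bb$, $\Re\bc_\gamma$ and $\Im\bc_\gamma$ all lie in $\cV$.

Give the additive group generated by $\Gamma(q)$ the discrete topology, and let $G$ be its dual group, with Haar probability measure. Each integer combination $\lambda$ of ordinates defines a character $e_\lambda$ of $G$, and $\int_Ge_\lambda=0$ unless $\lambda=0$. Each real number $y$ defines a point of $G$, at which $e_\lambda$ takes the value $e^{i\lambda y}$. Put
\[
F_{A,B}=-2\Re\sum_{A<\gamma\le B}\frac{\bc_\gamma e_\gamma}{\frac12+i\gamma},\qquad F=\bb+F_{0,\infty}.
\]
Since $m(\gamma)\ll\log(\gamma+2)$, the infinite sum converges in $L^2(G)$. Moreover,
\begin{equation}\label{tail}
\|F_{A,B}\|_{L^2}\ll(1+A)^{-1/3}\qquad(0\le A<B\le\infty).
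\end{equation}

\begin{prop}\label{law}
Let $\mu$ be the distribution of $F$, and let $\cB\subset\R^r$ be open. The set $\{x\colon E(x)\in\cB\}$ has lower logarithmic density at least $\mu(\cB)$. If $\mu(\partial\cB)=0$, then its logarithmic density exists and equals $\mu(\cB)$.
\end{prop}

\begin{proof}
Under GRH, $E(x)$ has a limiting logarithmic distribution. It is the weak limit, as $T\to\infty$, of the limiting distributions of the functions $y\mapsto\bb+F_{0,T}(y)$; see \cite[Section~2]{RS} and \cite[Propositions~3.1 and~3.3]{MN}. By the Kronecker--Weyl theorem, the latter are the distributions of $\bb+F_{0,T}$ on $G$. These converge to $\mu$ by \eqref{tail}. Both assertions now follow from the portmanteau theorem.
\end{proof}

For the race between $a$ and $b$, the difference of the two coordinates of $F$ is a constant plus the real-valued function
\begin{equation}\label{fdef}
f=\sum_{\gamma\ne0}\widehat f(\gamma)e_\gamma,\qquad \widehat f(\gamma)=-\frac{\kappa(\gamma)}{\frac12+i\gamma},\qquad \widehat f(0)=0.
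\end{equation}
The number $\kappa(\gamma)$ is an algebraic integer of degree at most $\phi(q)$, and all its conjugates have modulus at most $2m(\gamma)$. Taking norms gives
\begin{equation}\label{norm}
(2m(\gamma))^{-\phi(q)}\le|\kappa(\gamma)|\le2m(\gamma)\qquad\text{if }\kappa(\gamma)\ne0.
\end{equation}
In the next three sections we abbreviate $\Gamma(q;a,b)$ to $\Gamma$.

\section{Many subset sums produce a large dissociated set}\label{dissec}

We begin with a standard use of the Sauer--Shelah lemma \cite{Sa}. A family of sets \emph{shatters} a set $X$ if every subset of $X$ is the intersection of $X$ with a member of the family. The lemma says that a family of subsets of an $N$-element set which shatters no set of more than $d$ elements has at most $\sum_{i\le d}\binom Ni$ members. This sum is at most $(eN/d)^d$ for real $0<d\le N$.

\begin{lemma}\label{sauer}
Let $0<d\le N$. A set of $N$ real numbers with more than $(eN/d)^d$ distinct subset sums has a dissociated subset with more than $d$ elements.
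\end{lemma}

\begin{proof}
Give the elements the weights $1,2,4,\dots$, and represent each subset sum by the subset of least total weight having that sum. The representatives shatter some set $X$ with $\#X>d$. Suppose that $X$ is not dissociated. Then it has disjoint subsets $Y$ and $Y'$ with equal sums, where $Y$ is strictly heavier than $Y'$. Some representative meets $X$ exactly in $Y$. Replacing $Y$ by $Y'$ in it preserves the sum and lowers the weight, a contradiction.
\end{proof}

The next lemma adapts Pisier's random extraction argument \cite{Pi}; compare Hare and Yang \cite{HY}.

\begin{lemma}\label{extract}
Let $k\ge1$ and $c_k=1/(5000k^2)$. Let $\cA\subset\Gamma$ be dissociated, with $N\ge1/c_k$ elements. Let $\cY\subset\Gamma$ be $k$-dissociated, with $\#\cY\cdot\log(2kN+1)\le c_kN$. Then there is a set $\cB\subset\cA\setminus\cY$ with $\#\cB\ge c_kN$ such that $\cY\cup\cB$ is $k$-dissociated.
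\end{lemma}

\begin{proof}
Put $p=1/(100k^2)=50c_k$. In this proof $\bn$ denotes a vector in $\Z^{\cA}$ with all $|n_\gamma|\le k$. The function
\[
\Pi=\prod_{\gamma\in\cA}\Big(1+2p\sum_{j=1}^k\Re e_{j\gamma}\Big)=\sum_{\bn}p^{\#\supp\bn}e_{\lambda(\bn)}
\]
is nonnegative. Let $\beta=2pk$. We apply the inequality $1+u\le e^u$, then H\"older's inequality, and then the bound $e^{\beta u}\le\cosh\beta+u\sinh\beta$ for $|u|\le1$. Since each dilate $j\cA$ is dissociated, we obtain
\[
\int_G\Pi\le\prod_{j=1}^k\bigg(\int_G\prod_{\gamma\in\cA}\big(\cosh\beta+\sinh\beta\cdot\Re e_{j\gamma}\big)\bigg)^{1/k}=(\cosh\beta)^N\le e^{pN/50}.
\]
No Fourier coefficient of a nonnegative function exceeds its mean. Hence, for every real $z$,
\begin{equation}\label{relcount}
\sum_{\lambda(\bn)=z}p^{\#\supp\bn}\le e^{pN/50}.
\end{equation}

Let $\cZ_h$ be the set of integer combinations of $\cY$ with coefficients in $[-h,h]$. By hypothesis, $\#\cZ_{kN}\le e^{pN/50}$. Call $\bn$ \emph{long} if $\lambda(\bn)\in\cZ_{kN}$ and $\#\supp\bn\ge pN/8$. Form $\cA'$ by keeping each element of $\cA$ independently with probability $p/2$. By \eqref{relcount} and the inequality $pN\ge50$, the expected number of long vectors supported in $\cA'$ is at most
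\[
2^{-pN/8}e^{pN/25}\le e^{-pN/25}\le e^{-2}.
\]
By Chebyshev's inequality, $\#\cA'<pN/4$ with probability at most $8/(pN)<\frac15$. We may therefore fix $\cA'$ with $\#\cA'\ge pN/4$ that supports no long vector.

Choose a maximal family of nonzero vectors $\bn$ with $\lambda(\bn)\in\cZ_k$ whose supports are disjoint subsets of $\cA'$. Their sum is mapped by $\lambda$ into $\cZ_{kN}$, so their supports contain fewer than $pN/8$ elements in all. Let $\cB$ be the rest of $\cA'$, so that $\#\cB\ge pN/8\ge c_kN$. By maximality, no nonzero $\bn$ supported in $\cB$ has $\lambda(\bn)\in\cZ_k$. Thus $\cB$ is disjoint from $\cY$, and $\cY\cup\cB$ is $k$-dissociated.
\end{proof}

\begin{prop}\label{dissociated}
Fix $k\ge1$ and $0<2\ep<\delta\le1$. If $T$ is sufficiently large and satisfies \eqref{genhyp}, then there is a $k$-dissociated set $\cY\subset\Gamma\cap[1,T]$ with $\sum_{\gamma\in\cY}1/\gamma\ge(\log T)^{\delta-2\ep}$.
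\end{prop}

\begin{proof}
Write $\sigma(t)=\log\Sigma(t)$ and $L=(\log T)^6$, and let
\[
\cT=\{t\in[L,T]\colon\sigma(t)\ge t/(\log T)^2\}.
\]
Since $\sigma(t)\ll t\log2t$, the complement of $\cT$ contributes $O((\log\log T)^2)$ to the integral in \eqref{genhyp}. Therefore
\[
\int_1^L\sum_{j\colon uL^j\in\cT}\frac{\sigma(uL^j)}{uL^j}\,\frac{du}u=\int_{\cT}\frac{\sigma(t)}{t^2}\,dt\ge\frac12(\log T)^\delta.
\]
A suitable choice of $u$ gives points $T_1<T_2<\cdots$ of $\cT$ with $T_{j+1}\ge LT_j$ and
\begin{equation}\label{scales}
\sum_j\frac{\sigma(T_j)}{T_j}\ge\frac{(\log T)^\delta}{12\log\log T}.
\end{equation}

Put $d_j=\sigma(T_j)(\log T)^{-\ep}$ and $N_j=\#(\Gamma\cap(0,T_j])$. Then
\[
T_j/(\log T)^3\le d_j\le N_j\ll T_j\log T,
\]
so $d_j\log(eN_j/d_j)\ll d_j\log\log T=o(\sigma(T_j))$. By Lemma~\ref{sauer}, there is a dissociated set $\cA_j\subset\Gamma\cap(0,T_j]$ with $\#\cA_j>d_j$.

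Starting from the empty set, apply Lemma~\ref{extract} to $\cA_1,\cA_2,\dots$ in turn. Before step $j$, the set $\cY$ built so far lies in $(0,T_j/L]$. Thus
\[
\#\cY\cdot\log(2k\,\#\cA_j+1)\ll T_j/(\log T)^4=o(\#\cA_j).
\]
Also $\#\cA_j\ge(\log T)^3$, so the lemma applies. Step $j$ adds at least $c_kd_j$ ordinates, each at most $T_j$. At the end we discard the $O(1)$ ordinates below $1$. What remains has reciprocal sum at least $c_k\sum_jd_j/T_j-O(1)$, and \eqref{scales} completes the proof.
\end{proof}

\section{Selecting frequencies with no short relations}\label{selectsec}

Let $\cY$ be a finite subset of $[1,T]$. Define the \emph{length} and the \emph{height} of $\bn\in\Z^{\cY}$ by
\[
|\bn|=\sum_{\gamma\in\cY}|n_\gamma|,\qquad H(\bn)=\sum_{\gamma\in\cY}|n_\gamma|\gamma.
\]
Let $\bu_\gamma$ be the unit vector corresponding to $\gamma$, so that $H(\bu_\gamma)=\gamma$.

The following proposition was suggested by a principle from combinatorics: a set that is not much larger than its rank contains a large independent subset whose combinations avoid the rest of the set. See Crowston et al.\ \cite{Cr} for vectors over the field of two elements, and Nelson and Norin \cite{NN} for matroids. We must also control the lengths and heights of the selected vectors, which is possible because only short combinations concern us.

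\begin{prop}\label{select}
Let $\ell\ge2$ and $R\ge1$ be integers. Let $\cN\subset\Z^{\cY}\setminus\{\mathbf0\}$ be a finite set with $\cN=-\cN$ that contains every $\bu_\gamma$. Suppose that
\[
\#\{\bn\in\cN\colon H(\bn)\le h\}\le Kh\qquad(1\le h\le2\ell^\ell T).
\]
Then there is a linearly independent set $\cS\subset\cN$ with the following properties.
\begin{enumerate}
\item[(a)] Every element of $\cS$ has length at most $\ell^{\ell-1}$.
\item[(b)] No signed sum of between $2$ and $\ell$ elements of $\cS$ lies in $\cN$.
\item[(c)] We have
\[
\sum_{\bs\in\cS}\frac1{H(\bs)}\ge\frac1{\ell R}\bigg(\frac1{2\ell^\ell}\sum_{\gamma\in\cY}\frac1\gamma-\frac{K\log2T}{R^\ell}\bigg).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Prepare empty bins $\cS_{i,j}$ for $1\le i\le\ell$ and $1\le j\le R$. A vector $\bn$ is \emph{eligible} for $\cS_{i,j}$ if $|\bn|\le\ell^{i-1}$. A bin \emph{blocks} $\bn$ if $\bn+\bw\in\cN$ for some signed sum $\bw$ of between $1$ and $\ell-1$ of its current elements.

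Go through $\cN$ in order of nondecreasing height. Accept $\bn$ if it lies outside the $\Q$-span of all the vectors accepted so far, and it is eligible for some bin that does not block it. In that case, put it in one such bin.

The accepted vectors are linearly independent, and every bin satisfies (a). Every bin also satisfies (b). Indeed, if a signed sum of between $2$ and $\ell$ of its elements lay in $\cN=-\cN$, then the last of them to arrive would have been blocked. It remains to show that some bin satisfies (c).

Fix $1\le h\le2T$, and let $\cW\subset\Q^{\cY}$ be the span of the accepted vectors of height at most $\ell^\ell h$.

\smallskip
\noindent\emph{Claim.} If $\gamma\in\cY$, $\gamma\le h$ and $\bu_\gamma\notin\cW$, then the coset $\bu_\gamma+\cW$ contains at least $R^\ell$ elements of $\cN$ of height at most $\ell^\ell h$.
\smallskip

To prove the claim, take any sequence $j_1,\dots,j_\ell$ in $\{1,\dots,R\}$. We construct vectors $\bn_0,\dots,\bn_\ell$ in $\cN\cap(\bu_\gamma+\cW)$ with
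\[
|\bn_i|\le\ell^i,\qquad H(\bn_i)\le\ell^ih,
\]
starting from $\bn_0=\bu_\gamma$. Suppose that $\bn_{i-1}$ has been found. It is not in $\cW$, so it was not accepted. All the vectors accepted before its turn have height at most $H(\bn_{i-1})$ and hence lie in $\cW$, so it was not in their span. It was eligible for $\cS_{i,j_i}$, and therefore that bin blocked it.

Thus $\bn_i=\bn_{i-1}+\bw_i\in\cN$ for some nonempty signed sum $\bw_i$ of at most $\ell-1$ elements of $\cS_{i,j_i}$. Each of those elements has length at most $\ell^{i-1}$ and height at most $H(\bn_{i-1})$. So $\bn_i$ has the required properties.

Now $\bn_\ell-\bu_\gamma=\bw_1+\dots+\bw_\ell$. Since the accepted vectors are linearly independent, this vector determines which bins were used. The $R^\ell$ sequences therefore give distinct vectors $\bn_\ell$, which proves the claim.

By the claim, the vectors $\bu_\gamma$ with $\gamma\le h$ occupy at most $K\ell^\ell h/R^\ell$ nonzero cosets of $\cW$. As they are linearly independent, it follows that
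\[
\#(\cY\cap[1,h])\le\#\{\bs\text{ accepted}\colon H(\bs)\le\ell^\ell h\}+\frac{K\ell^\ell h}{R^\ell}.
\]
Dividing by $h^2$ and integrating over $1\le h\le2T$ gives
\[
\frac12\sum_{\gamma\in\cY}\frac1\gamma\le\ell^\ell\sum_{\bs\text{ accepted}}\frac1{H(\bs)}+\frac{K\ell^\ell\log2T}{R^\ell}.
\]
Hence one of the $\ell R$ bins satisfies (c).
\end{proof}

\section{Deducing that two-way races are unbounded}\label{unbddsec}

\begin{proof}[Proof of Theorem~\ref{general}]
By Proposition~\ref{law}, it suffices to show that the function $f$ in \eqref{fdef} is essentially unbounded above and below. We treat $f$; the same argument applies to $-f$. We may assume that $\delta\le1$. Fix
\[
\ep=\frac\delta{\phi(q)+5},\qquad \ell=\lceil3/\ep\rceil,\qquad Q=2\ell^\ell,
\]
and let $T$ be a large number satisfying \eqref{genhyp}. Let $\cY$ be the set given by Proposition~\ref{dissociated} with $k=2Q$. Then $\lambda$ is injective on the box of vectors $\bn\in\Z^{\cY}$ with all $|n_\gamma|<Q$.

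We first transfer the problem to the torus $\T^{\cY}$. For $\bz\in\T^{\cY}$, the product of Fej\'er kernels
\[
\Phi_{\bz}=\prod_{\gamma\in\cY}\sum_{|j|<Q}\Big(1-\frac{|j|}Q\Big)z_\gamma^je_{-j\gamma}
\]
is a nonnegative function on $G$ with integral $1$. Therefore
\begin{equation}\label{transfer}
P(\bz):=\int_Gf\,\Phi_{\bz}\le\esssup f.
\end{equation}
Let $\cN$ be the set of $\bn$ in the box with $|\lambda(\bn)|\in\Gamma$. Then
\[
P(\bz)=\sum_{\bn\in\cN}\widehat P(\bn)\bz^{\bn},\qquad
\widehat P(\bn)=\widehat f(\lambda(\bn))\prod_{\gamma\in\cY}\Big(1-\frac{|n_\gamma|}Q\Big).
\]
On the box we have $|\lambda(\bn)|\le H(\bn)\le T^3$. The injectivity of $\lambda$ and \eqref{norm} give
\begin{equation}\label{mass}
\sum_{\bn\in\cN}|\widehat P(\bn)|\ll\sum_{0<\gamma\le T^3}\frac{m(\gamma)}{1+\gamma}\ll(\log T)^2.
\end{equation}

Injectivity also shows that $\cN$ satisfies the hypotheses of Proposition~\ref{select} with $K\ll\log T$. Apply that proposition with $R=\lceil(\log T)^\ep\rceil$, so that $R^\ell\ge(\log T)^3$. The resulting set $\cS$ satisfies
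\begin{equation}\label{Ssum}
\sum_{\bs\in\cS}\frac1{H(\bs)}\gg(\log T)^{\delta-3\ep}.
\end{equation}

The numbers $|\lambda(\bs)|$, for $\bs\in\cS$, are distinct ordinates with $|\lambda(\bs)|\le H(\bs)$. By Lemma~\ref{mult} in the appendix, those $\bs$ with $m(\lambda(\bs))>(\log T)^\ep$ contribute $o(1)$ to \eqref{Ssum}. For the others we use \eqref{norm}, together with
\[
\prod_{\gamma\in\cY}\Big(1-\frac{|s_\gamma|}Q\Big)\ge1-\frac{|\bs|}Q\ge\frac12
\qquad\text{and}\qquad |\tfrac12+i\lambda(\bs)|\le2H(\bs).
\]
We obtain
\begin{equation}\label{linear}
\sum_{\bs\in\cS}|\widehat P(\bs)|\gg(\log T)^{\delta-(\phi(q)+3)\ep}=(\log T)^{2\ep}.
\end{equation}

Finally, put $\alpha=(\log T)^{-\ep}$ and form the Riesz product
\[
\Psi(\bz)=\prod_{\bs\in\cS}\bigg(1+\alpha\Re\Big(\frac{\widehat P(\bs)}{|\widehat P(\bs)|}\bz^{\bs}\Big)\bigg)\ge0.
\]
Since $\cS$ is linearly independent, distinct signed sums of $\cS$ give distinct monomials when $\Psi$ is expanded. In particular, $\Psi$ has integral $1$. Consider the contributions of these monomials to $\int P\Psi$:
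\begin{itemize}
\item The constant term contributes nothing, because $\mathbf0\notin\cN$.
\item The sums with one term contribute $\alpha\sum_{\bs}|\widehat P(\bs)|$.
\item The sums with between $2$ and $\ell$ terms contribute nothing, by Proposition~\ref{select}(b).
\item Each remaining monomial has a coefficient of modulus at most $\alpha^\ell\le(\log T)^{-3}$. By \eqref{mass}, together they contribute $O(1/\log T)$.
\end{itemize}
It follows from \eqref{transfer} and \eqref{linear} that
\[
\esssup f\ge\int_{\T^{\cY}}P\Psi\gg(\log T)^\ep.
\]
Since $T$ can be taken arbitrarily large, $\esssup f=\infty$.
\end{proof}

\section{Cuts give $\mu$ mass in every ball}\label{cutsec}

We return to a race among $a_1,\dots,a_r$. Suppose that $T_1<\dots<T_n$ are cuts, and divide $\Gamma(q)$ into blocks at these heights. If a sum of rational combinations from the different blocks vanishes, then the cut at $T_1$ forces the first combination to vanish, the cut at $T_2$ forces the second to vanish, and so on. The integral of a product of characters from different blocks therefore factors. Hence
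\[
F_{0,T_1},\quad F_{T_1,T_2},\quad\dots,\quad F_{T_n,\infty}
\]
are independent random variables on $G$ (compare \cite[Appendix~B]{MN}). All but the last are continuous, so each of them lies near any one of its values with positive probability.

To find useful values we need Landau's formula \cite{La}, in its form for Dirichlet $L$-functions (see \cite[Section~5]{FSZ}). For a fixed prime $p\nmid q$ and $t\ge1$, it states under GRH that
\[
\sum_{0<\gamma\le t}m_\chi(\gamma)p^{i\gamma}=-\frac t{2\pi}\,\frac{\chi(p)\log p}{\sqrt p}+O_{p,q}(\log2t).
\]
The behavior of sums over zeros near the points $\log p$ was used in the race problem by Kaczorowski \cite{Ka}. For each $j$, fix a prime $p_j\equiv a_j\pmod q$. Let $\bw_j\in\R^r$ have $j$th coordinate $\phi(q)-1$ and all other coordinates $-1$. By orthogonality,
\begin{equation}\label{landau}
\sum_{0<\gamma\le t}\bc_\gamma p_j^{i\gamma}=-\frac{t\log p_j}{2\pi\sqrt{p_j}}\,\bw_j+O(\log2t).
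\end{equation}
The matrix with columns $\bw_j$ acts as $\phi(q)$ on the vectors with coordinate sum $0$, and as $\phi(q)-r$ on $(1,\dots,1)$. Thus the $\bw_j$ span $\cV$.

\begin{lemma}\label{steer}
For every $\bv\in\cV$ there is an integer $n=n(\bv)$ with the following property. If $1\le T_0<T_1<\dots<T_n$ are cuts with $T_{i+1}\ge2T_i$, then
\[
\|F_{T_0,T_n}-\bv\|<CT_0^{-1/2}
\]
with positive probability. The constant $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Let $1\le A\le B/2$ and $|u|\le1/B$. Replacing $\frac12+i\gamma$ by $i\gamma$ in $F_{A,B}$ causes an error $O(A^{-1}\log2A)$. The function $e^{itu}/t$ has derivative $O(t^{-2})$ on $[A,B]$. Partial summation from \eqref{landau} therefore gives
\[
F_{A,B}(\log p_j+u)=\frac{\log p_j}{\pi\sqrt{p_j}}\,\bw_j\int_A^B\frac{\sin tu}t\,dt+O(A^{-1/2}).
\]
The integral is an odd continuous function of $u$. At $u=1/B$ it is at least $\int_{1/2}^1s^{-1}\sin s\,ds>\frac13$. So there is a constant $c=c(q)>0$ such that, for every $j$ and every $|s|\le c$, the function $F_{A,B}$ takes a value within $O(A^{-1/2})$ of $s\bw_j$.

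Write $\bv$ as a sum of $n\ge1$ vectors of the form $s\bw_j$ with $|s|\le c$, and assign one of them to each block $F_{T_i,T_{i+1}}$. The blocks are independent, and the total error is $\ll\sum_iT_i^{-1/2}\ll T_0^{-1/2}$.
\end{proof}

We also need the following observation. A trigonometric polynomial on $G$ factors through a finite-dimensional torus, because finitely generated subgroups of $\R$ are free. It is real-analytic on that torus. Consequently, if it is nonconstant, then each of its level sets has measure $0$.

\begin{proof}[Proof of Theorem~\ref{cuts}(a)]
Let $i\ne j$. If $T$ is large in terms of $q$, then \eqref{landau} shows that the $i$th and $j$th coordinates of some $\bc_\gamma$ with $0<\gamma\le T$ are different. The difference of the corresponding coordinates of $F_{0,T}$ is then a nonconstant trigonometric polynomial, so its distribution has no atoms. If $T$ is a cut, then $F_{T,\infty}$ is independent of $F_{0,T}$, and so $\mu(\{x_i=x_j\})=0$. Each wedge defining an ordering thus has a boundary of measure $0$, and Proposition~\ref{law} applies.
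\end{proof}

\begin{proof}[Proof of Theorem~\ref{cuts}(b)]
If $W(q)$ is large enough, then the densities exist by part~(a). For any cuts $A<B$, the variable $F-F_{A,B}$ is independent of $F_{A,B}$. By \eqref{tail}, it has norm less than some constant $C'=C'(q)$ with positive probability.

Each wedge contains a ball of radius $C+C'$ centered at some $\bv\in\cV$. If $W(q)>n(\bv)$, then Lemma~\ref{steer} shows that $\mu$ gives positive mass to that ball. There are only finitely many races and wedges modulo $q$, so one choice of $W(q)$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cuts}(c)]
Let $\bx\in\cV$ and $\rho>0$. Choose a cut $T_0$ so large that $CT_0^{-1/2}<\rho/3$ and $\|F_{B,\infty}\|_{L^2}<\rho/3$ for all $B\ge T_0$. Let $\bx_0$ be any value of $\bb+F_{0,T_0}$, and choose further cuts as in Lemma~\ref{steer} with $\bv=\bx-\bx_0$. The three events
\[
\|\bb+F_{0,T_0}-\bx_0\|<\rho/3,\qquad\|F_{T_0,T_n}-\bv\|<\rho/3,\qquad\|F_{T_n,\infty}\|<\rho/3
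\]
are independent and have positive probability. Thus $\mu$ gives positive mass to every open ball that meets $\cV$.

It remains to show that spheres have measure $0$. The constant $1$, the coordinates with respect to a basis of $\cV$, and $\|\bx\|^2$ are linearly independent functions on $\cV$. Choose $\dim\cV+2$ points at which their determinant is nonzero. The determinant stays nonzero under small perturbations, so these points have neighborhoods that no single sphere meets simultaneously.

Each neighborhood has positive $\mu$-measure. By \eqref{tail}, the function $\bb+F_{0,T}$ therefore takes values in all of them when $T$ is a sufficiently large cut. Hence $\|\bb+F_{0,T}-\bz\|^2$ is a nonconstant trigonometric polynomial for every $\bz\in\R^r$. Conditioning on the independent variable $F_{T,\infty}$ shows that $\mu$ vanishes on every sphere. Proposition~\ref{law} now completes the proof.
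\end{proof}

\section{A barrier on the critical line}\label{barriersec}

We choose the ordinates at random among rational numbers with small denominators. Each dyadic block of the sum then has a short period, and the classical Salem--Zygmund argument bounds it on the whole real line.

\begin{proof}[Proof of Theorem~\ref{barrier}]
Define $\tau_n$ by $\frac{\tau_n}{2\pi}\log\frac{q\tau_n}{2\pi e}=n$, and put $I_n=(\tau_n,\tau_{n+1})$. For large $n$ we have $\tau_n\asymp n/\log n$, and $I_n$ has length $\asymp1/\log n$.

Let $J$ be large. For $j\ge J$, $2^j\le n<2^{j+1}$ and $\chi\ne\chi_0$, choose $\gamma_{n,\chi}$ uniformly among the multiples of $2^{-3j}$ in $I_n$, with all choices independent. The probability that two of them coincide is $\ll\sum_{j\ge J}j2^{-2j}$.

For reduced residues $a,b\not\equiv1\pmod q$, put
\[
X_n(y)=\sum_{\chi\ne\chi_0}\big(\overline\chi(a)-\overline\chi(b)\big)\frac{e^{i\gamma_{n,\chi}y}}{\frac12+i\gamma_{n,\chi}}.
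\]
The distribution of $\gamma_{n,\chi}$ does not depend on $\chi$, and $\sum_{\chi\ne\chi_0}(\overline\chi(a)-\overline\chi(b))=0$. So $X_n(y)$ has mean $0$. Also $X_n(y)\ll j2^{-j}$. For fixed $y$ and $N<2^{j+1}$, Hoeffding's inequality gives
\[
\Pr\bigg(\Big|\sum_{2^j\le n\le N}X_n(y)\Big|>2^{-j/3}\bigg)\le4\exp\big(-c2^{j/3}/j^2\big)
\]
with $c=c(q)>0$.

As a function of $y$, this partial sum has period $2\pi\cdot2^{3j}$ and derivative $O(2^j)$. Its values at $O(2^{5j})$ points therefore determine it to within $O(2^{-j})$. Sum the exceptional probabilities over these points and over $N$, $a$, $b$ and $j\ge J$. The total tends to $0$ as $J\to\infty$. For large $J$ we can thus fix distinct numbers $\gamma_{n,\chi}$ for which all these partial sums are $O(2^{-j/3})$, uniformly in $y$. Then $\sum_nX_n(y)$ converges uniformly and is $O(2^{-J/3})$.

We now insert the self-sufficient ordinates. The hypothesis on $D$ implies that $D(T)=o(T)$ and $\sum_iD(2^{i+2})2^{-i}<\infty$. For each large $i$, mark $\lceil D(2^{i+2})\rceil$ indices $n$ with $I_n\subset[2^i,2^{i+1}]$, in a way that does not depend on $J$. The sum of $1/\tau_n$ over the marked indices converges.

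For each marked $n\ge2^J$ and each $\chi$, replace $\gamma_{n,\chi}$ by another number in $I_n$, choosing the new numbers so that together with $1$ they are linearly independent over $\Q$. All the other $\gamma_{n,\chi}$ are rational, so the new ones are self-sufficient. The replacement changes $\sum_nX_n(y)$ by an absolutely convergent series, whose size tends to $0$ uniformly in $y$ as $J\to\infty$.

Put $\cZ(\chi)=\{\gamma_{n,\chi}\colon n\ge2^J\}$. Property~(a) holds by the definition of $\tau_n$. For $2^{i+1}\le T\le2^{i+2}$ with $i$ large, the indices marked at stage $i$ give property~(b). Finally, a partial sum taken in order of increasing $\gamma$ differs from a partial sum of $\sum_nX_n(y)$ by $O(1)$ terms, which tend to $0$. So property~(c) holds once $J$ is large enough.
\end{proof}

\appendix
\section{Zeros of high multiplicity}

Bounds of the following kind are due to Selberg and Fujii (see \cite{Fu}). We include a short proof under GRH.

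\begin{lemma}\label{mult}
For fixed $\ep>0$, the sum of $1/\gamma$ over those $\gamma\in\Gamma(q)\cap(0,T^3]$ with $m(\gamma)>(\log T)^\ep$ tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix an integer $k>1/\ep$ and a nonprincipal character $\chi$, which we may take to be primitive. Let $U$ be large, and put $x=U^{1/k}$ and $K(u)=\big(\frac{\sin(u/2)}{u/2}\big)^2$. For $0\le t\le2U$, Weil's explicit formula \cite[Theorem~12.13]{MV} and Stirling's formula give
\[
\sum_{\gamma\in\R}m_\chi(\gamma)K\big((\gamma-t)\log x\big)=O(1)-\frac2{\log x}\Re\sum_{n\le x}\frac{\Lambda(n)\chi(n)}{n^{1/2+it}}\Big(1-\frac{\log n}{\log x}\Big).
\]

The $k$th power of the sum on the right is a Dirichlet polynomial of length at most $U$. Its coefficients are bounded by $\Lambda^{*k}(n)/\sqrt n$, where $\Lambda^{*k}$ is the $k$-fold Dirichlet convolution. Since $\Lambda^{*k}(n)\le(\log n)^k$, we have
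\[
\sum_{n\le U}\frac{\Lambda^{*k}(n)^2}n\le(\log U)^k\bigg(\sum_{n\le U}\frac{\Lambda(n)}n\bigg)^k\ll(\log U)^{2k}.
\]
By the mean value theorem for Dirichlet polynomials, the $2k$th power of the sum over zeros therefore has integral $O(U)$ on $[0,2U]$.

The terms of that sum are nonnegative. Keeping only their individual $2k$th powers, we obtain
\[
\sum_{0<\gamma\le U}m_\chi(\gamma)^{2k}\ll U\log U.
\]
The same bound follows for $m(\gamma)$. By partial summation, $\sum_{0<\gamma\le T^3}m(\gamma)^{2k}/\gamma\ll(\log T)^2$. The sum in the lemma is therefore $O((\log T)^{2-2k\ep})$, which tends to $0$.
\end{proof}

\end{document}
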